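# The Balan–Jiang constant is nearly linear, but sublinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n$ be the least constant such that every positive semidefinite $n\times n$ matrix can be written as $A=\sum_k x_kx_k^*$ with $\sum_k\|x_k\|_1^2\le C_n\sum_{i,j}|A_{ij}|$. It was known that $c\sqrt n\le C_n\le n$. We improve both bounds and determine $C_n$ up to a factor $O(\sqrt{\log n}\,\log\log n)$. In particular, $C_n=n^{1-o(1)}$ and $C_n=o(n)$. We also determine exactly which power weights give a positive answer to the infinite-dimensional Feichtinger–Heil–Larson problem.

## 1. Introduction

For a positive semidefinite $A\in\mathbb C^{n\times n}$ put
$$\|A\|_1=\sum_{i,j}|A_{ij}|,\qquad \gamma_+(A)=\inf\Big\{\sum_k\|x_k\|_1^2:\ x_k\in\mathbb C^n,\ A=\sum_kx_kx_k^*\Big\}.$$
The Balan–Jiang matrix problem [4, 6] asks for the size of
$$C_n=\sup\{\gamma_+(A)/\|A\|_1:\ A\succeq0,\ A\ne0\}.$$
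It is the quantitative form of a problem of Feichtinger, Heil and Larson; see [4, 5]. Balan and Jiang showed that $C_n$ is also the worst-case gap of the natural semidefinite relaxation for maximizing a quadratic form over the $\ell_1$ ball.

**Previous results.** The eigendecomposition gives
$$\gamma_+(A)\le n\operatorname{tr}A, \tag{1}$$
and hence $C_n\le n$. Balan and Jiang [4] record this and also prove $\gamma_+(A)\le\sqrt n\,\operatorname{rank}(A)\|A\|_1$. Bandeira, Mixon and Steinerberger [6] proved $C_n\ge c\sqrt n$. To my knowledge, $c\sqrt n\le C_n\le n$ are the best previously known bounds on the order of $C_n$.

**New results.** All logarithms are natural.

**Theorem 1.** *There is an absolute constant $c>0$ such that for all $n\ge3$,*
$$\frac{c\,n}{(\log n)^{5/2}\log\log n}\ \le\ C_n\ \le\ \frac{52\,n}{(\log n)^2}.$$
*The lower bound is witnessed by real matrices.*

Thus the growth exponent of $C_n$ is $1$, yet the linear bound is not of the right order. The exact logarithmic factor remains open.

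**Theorem 2.** *Let $\beta\ge0$. The following statement holds if and only if $\beta\ge1$: every positive semidefinite matrix $A=(A_{ij})_{i,j\ge1}$ with $\sum_{i,j}(i+j)^\beta|A_{ij}|<\infty$ can be written as $A=\sum_kx_kx_k^*$ with $\sum_k\|x_k\|_1^2<\infty$.*

The case $\beta=0$ is the Feichtinger–Heil–Larson problem, answered negatively in [4] using [6]. The bound of [6] gives counterexamples for $\beta<1/2$, and the sufficient condition $\sum_i\sqrt{A_{ii}}<\infty$ of [4] covers $\beta>1$. The range $1/2\le\beta\le1$ is new.

**Method and credit.** The upper bound (Section 2) iterates the identity $t=t^2+\frac14\cdot4t(1-t)$.

For the lower bound we construct a near-isometry $V$ of $\mathbb R^N$ all of whose $\delta N\times\delta N$ submatrices have small norm. We enforce the relation $y'=Vy$ by a quadratic form in $O(N\sqrt{\log N})$ variables whose matrix has entrywise norm $O(N\log^2N)$ (Sections 4 and 5). A diagonal perturbation of a multiple of this matrix has $\gamma_+$ at least of order $N^2/\log\log N$ (Section 3).

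Several ideas are borrowed.

- Bounding $\gamma_+$ by a dual quadratic form follows [4, 6].
- Encoding a computation in the kernel of a sparse positive matrix is inspired by the Feynman–Kitaev construction [8].
- Alternating Hadamard and random transforms is familiar from [1, 2].
- Alman and Williams [3] used concentration of the Hamming weight to approximate the Hadamard matrix up to low rank. Section 5 uses a related idea.
- We use Maurey's empirical method and the Chevet–Gordon comparison argument (see [10]), and the Marcus–Pisier comparison of Haar and Gaussian matrices [9].

**Notation and standard facts.** We write $\|\cdot\|$ for the Euclidean norm or the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. A contraction has operator norm at most $1$. A vector is $s$-sparse if it has at most $s$ nonzero entries. Let $\Sigma_s$ be the set of $s$-sparse vectors in the unit ball of $\mathbb R^N$. For a real $N\times N$ matrix $V$ put
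$$[V]_s=\max_{x,y\in\Sigma_s}\langle Vx,y\rangle .$$

We use three standard facts [7, 10].

- *Chernoff's bound.* A sum of independent $[0,t]$-valued variables with total mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/(8t)}$.
- *Sudakov–Fernique.* If centered Gaussian processes satisfy $\mathbb E(X_u-X_v)^2\le\mathbb E(Y_u-Y_v)^2$ for all $u,v$, then $\mathbb E\sup X\le\mathbb E\sup Y$.
- *Gaussian concentration.* An $L$-Lipschitz function $Z$ of a standard Gaussian vector satisfies $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2L^2/2}$.

## 2. The upper bound

The following lemma allows a finite or countable index set.

**Lemma 3.** *Let $A\succeq0$ have no zero rows, and let $\|A\|_1<\infty$. Put $d_i=\sum_a|A_{ai}|$, $D=\operatorname{diag}(d_i)$ and $L_j=6^{2^j}/4$. There are matrices $0\preceq B_j\preceq I$, $j\ge0$, such that*
$$\sum_a\sqrt{d_a}\,|(B_j)_{ai}|\le L_j\sqrt{d_i}\quad\text{for all }i. \tag{2}$$
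*Moreover, with $x_{j,i}=2^{-j}D^{1/2}B_je_i$, for every $J\ge0$ we have*
$$A=\sum_{j<J}\sum_i x_{j,i}x_{j,i}^*+4^{-J}D^{1/2}B_JD^{1/2}. \tag{3}$$

*Proof.* Let $(B_0)_{ai}=A_{ai}/\sqrt{d_ad_i}$. For finitely supported $v$,
$$0\le\langle B_0v,v\rangle\le\frac12\sum_{a,i}|A_{ai}|\Big(\frac{|v_a|^2}{d_a}+\frac{|v_i|^2}{d_i}\Big)=\|v\|^2 .$$
Define $B_{j+1}=4B_j(I-B_j)$. The map $t\mapsto4t(1-t)$ preserves $[0,1]$, so $0\preceq B_j\preceq I$. Iterating $B_j=B_j^2+\frac14B_{j+1}$ gives
$$B_0=\sum_{j<J}4^{-j}B_j^2+4^{-J}B_J,$$
which implies (3).

The quantity $\nu(Y)=\sup_i d_i^{-1/2}\sum_a\sqrt{d_a}|Y_{ai}|$ is the operator norm on a weighted $\ell_1$ space, so it is submultiplicative. We have $\nu(B_0)=1$ and
$$4\nu(B_{j+1})+2\le16\nu(B_j)^2+16\nu(B_j)+2\le(4\nu(B_j)+2)^2 .$$
Hence $4\nu(B_j)+2\le6^{2^j}$, which gives (2). ∎

*Proof of the upper bound in Theorem 1.* For $n<36$ the bound follows from $C_n\le n$. Let $n\ge36$, and discard the zero rows and columns of $A$.

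By (2), $\|x_{j,i}\|_1^2\le4^{-j}L_j^2d_i$. The last term of (3) is positive semidefinite, with trace at most $4^{-J}\operatorname{tr}D=4^{-J}\|A\|_1$. By (1),
$$\frac{\gamma_+(A)}{\|A\|_1}\le\sum_{j<J}4^{-j}L_j^2+\frac n{4^J}\le\frac{6^{2^J}}{12}+\frac n{4^J}.$$
Take the largest integer $J\ge0$ with $6^{2^J}\le\sqrt n$. Then
$$4^{-J}\le\frac{(4\log6)^2}{\log^2n}<\frac{51.4}{\log^2n}.$$
Also $\sqrt n/12\le0.2\,n/\log^2n$, because $\log^2n\le16e^{-2}\sqrt n$. Adding the two estimates proves the bound. ∎

## 3. From a linear system to a matrix with large $\gamma_+$

From now on $\theta=10^{-3}$.

**Proposition 4.** *For every $\delta\in(0,1)$ there is $c_\delta>0$ such that the following holds for all sufficiently large $N$ and all $n$ with $2N\le n\le N^2$. Let $V\in\mathbb R^{N\times N}$ satisfy*
$$\|V\|\le1,\qquad\|V\|_F^2\ge(1-\theta)N,\qquad[V]_{\delta N}\le\theta. \tag{4}$$
*Let $\pi_{\rm in},\pi_{\rm out}:\mathbb R^n\to\mathbb R^N$ be the restrictions to two disjoint sets of $N$ coordinates. Suppose that a symmetric $E\in\mathbb R^{n\times n}$ and a matrix $F\in\mathbb R^{n\times N}$ satisfy:*

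*(a) $\langle Ey,y\rangle\ge\|\pi_{\rm out}y-V\pi_{\rm in}y\|^2$ for all $y\in\mathbb R^n$;*

*(b) $EF=0$ and $\pi_{\rm in}F=I$;*

*(c) every row of $F$ has Euclidean norm at most $2$.*

*Then there is a real positive semidefinite $n\times n$ matrix $A$ with*
$$\|A\|_1\le1002\|E\|_1+3N,\qquad\gamma_+(A)\ge\frac{c_\delta N^2}{\log(en/N)} .$$

*Proof.* Conditions (a) and (b) imply $\pi_{\rm out}F=V$. Put
$$p=\delta/100,\qquad s=\lfloor\delta N\rfloor,\qquad\ell=\log(en/N),\qquad r=\lfloor c_1N/\ell\rfloor,$$
where $c_1=c_1(\delta)\in(0,1)$ is chosen below. For large $N$ we have $r\ge c_1N/(2\ell)$.

Let $\sigma(z)$ be the Euclidean distance from $z\in\mathbb R^N$ to the set of $s$-sparse vectors. This function is $1$-Lipschitz. It equals the norm of $z$ after its $s$ largest entries in absolute value are deleted.

Let $f_1,\dots,f_n\in\mathbb R^N$ be the rows of $F$. Let $K$ be the convex hull of the $4n$ vectors $\pm f_a/2$ and $\pm Vf_a/2$. These vectors lie in the unit ball.

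**Step 1: sampling coordinates.** We claim that there is a coordinate projection $P$ on $\mathbb R^N$ with
$$\operatorname{tr}P\le2pN,\qquad\operatorname{tr}\big(P(I-VV^T)\big)\le2p\theta N, \tag{5}$$
$$\frac p4\,\sigma(z)^2\le\|Pz\|^2+\frac4r\quad\text{for all }z\in K. \tag{6}$$

Let $\mathcal M$ be the set of averages of $r$ of the $4n$ vectors, with repetition allowed. Each $z\in K$ is the mean of a random choice among these vectors. The average of $r$ independent copies has mean square distance at most $1/r$ from $z$. So $z$ is within $r^{-1/2}$ of $\mathcal M$. Moreover,
$$\log|\mathcal M|\le\log\binom{4n+r}r\le r\log\frac{5en}r\le c_1\Big(2+\log\frac{10}{c_1}\Big)N\le\frac{ps}{16},$$
if $c_1$ is small enough.

Let $P$ keep each coordinate independently with probability $p$. Fix $z'\in\mathcal M$ with $\sigma(z')>0$. Let $t>0$ be the $s$-th largest of the numbers $|z'_i|^2$, and put $u_i=\min(|z_i'|^2,t)$. Then $\sum_iu_i\ge st$ and $\sum_iu_i\ge\sigma(z')^2$. Chernoff's bound, applied to $\sum_iP_{ii}u_i$, shows that
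$$\|Pz'\|^2\ge\frac p2\,\sigma(z')^2 \tag{7}$$
fails with probability at most $e^{-ps/8}$. If $\sigma(z')=0$, then (7) is trivial. Thus (7) holds on all of $\mathcal M$ with probability $1-o(1)$.

The first inequality in (5) holds with probability $1-o(1)$. The second holds with probability at least $1/2$, by (4) and Markov's inequality. Fix $P$ with all three properties.

Given $z\in K$, take $z'\in\mathcal M$ within $r^{-1/2}$ of $z$. Then
$$\sigma(z)\le\sigma(z')+r^{-1/2}\le\sqrt{2/p}\,\big(\|Pz\|+2r^{-1/2}\big).$$
Squaring gives (6).

**Step 2: a dual certificate.** Given $z\in\mathbb R^N$, split off its $s$ largest entries, and consider the $s$ largest entries of $Vz$. By (4), the latter have norm at most $\theta\|z\|+\sigma(z)$. Hence $\|Vz\|\le\sigma(Vz)+\sigma(z)+\theta\|z\|$, and
$$\|Vz\|^2-3\theta^2\|z\|^2\le3\sigma(z)^2+3\sigma(Vz)^2. \tag{8}$$
Put
$$Q=V^TPV,\qquad T=\frac p{12}\big(V^TV-3\theta^2I\big)-P-Q .$$
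By (6) and (8), $\langle Tz,z\rangle\le8/r$ whenever both $z$ and $Vz$ lie in $K$. This applies to $z=F^Tx/2$ for every real $x$ with $\|x\|_1=1$. Therefore
$$\langle FTF^Tx,x\rangle\le\frac{32}r\|x\|_1^2 \tag{9}$$
for $x\in\mathbb R^n$. The same inequality holds for $x\in\mathbb C^n$, because $FTF^T$ is real symmetric and $\|\operatorname{Re}x\|_1^2+\|\operatorname{Im}x\|_1^2\le\|x\|_1^2$.

**Step 3: the matrix.** Define
$$A=(1+2\theta)\Big(\theta^{-1}E+\pi_{\rm in}^T(\theta I+I-P)\pi_{\rm in}\Big)-\pi_{\rm out}^TP\pi_{\rm out}.$$
The stated bound on $\|A\|_1$ is immediate.

To prove positivity, let $y\in\mathbb R^n$ and $u=\pi_{\rm in}y$. Since $\operatorname{tr}P\le\delta N$, we have $\|PVP\|\le\theta$. By (a) and Cauchy–Schwarz,
$$\begin{aligned}
\|P\pi_{\rm out}y\|^2&\le\Big(\langle Ey,y\rangle^{1/2}+\theta\|u\|+\|(I-P)u\|\Big)^2\\
&\le(1+2\theta)\Big(\theta^{-1}\langle Ey,y\rangle+\theta\|u\|^2+\|(I-P)u\|^2\Big).
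\end{aligned}$$
Thus $A\succeq0$.

**Step 4: the pairing.** By (b),
$$A_0:=F^TAF=(1+2\theta)(\theta I+I-P)-Q.$$
Consequently
$$I-P-Q\preceq A_0\preceq(1+4\theta)I-P-Q. \tag{10}$$

We have $\operatorname{tr}Q\le\operatorname{tr}P\le2pN$. The matrix $W=PVV^TP$ has the same nonzero eigenvalues as $Q$. Since $P-2W+W^2=(P-W)^2\succeq0$, (5) gives
$$\operatorname{tr}(Q-Q^2)=\operatorname{tr}(W-W^2)\le\operatorname{tr}(P-W)\le2p\theta N .$$
Using (10) and $\operatorname{tr}(PQ)\ge0$, we obtain
$$\begin{aligned}
\operatorname{tr}(V^TVA_0)&\ge(1-\theta-4p)N\ge0.95N, &\operatorname{tr}A_0&\le2N,\\
\operatorname{tr}(PA_0)&\le8p\theta N, &\operatorname{tr}(QA_0)&\le10p\theta N .
\end{aligned}$$
Hence
$$\operatorname{tr}(FTF^TA)=\operatorname{tr}(TA_0)\ge pN\Big(\frac{0.95-6\theta^2}{12}-18\theta\Big)\ge\frac{pN}{20}.$$
If $A=\sum_kx_kx_k^*$, then (9) bounds the left side by $(32/r)\sum_k\|x_k\|_1^2$. So $\gamma_+(A)\ge pNr/640$, as required. ∎

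## 4. An uncertainty principle

In Sections 4 and 5, $k$ is a large integer and
$$m=2^k,\qquad b=k^4,\qquad N=mb .$$
We view $\mathbb R^N=\mathbb R^m\otimes\mathbb R^b$ as $m$ blocks of length $b$.

**Lemma 5.** *For every $\eta>0$ there is $\delta\in(0,1)$ such that the following holds for all sufficiently large $k$. Let $H$ be a real symmetric $m\times m$ contraction whose columns satisfy $\|h_i\|_4^2\le4/\sqrt m$. Then there is a block diagonal matrix $O=\operatorname{diag}(O_1,\dots,O_m)$, with orthogonal $b\times b$ blocks, such that*
$$\big[(H\otimes I_b)\,O\,(H\otimes I_b)\big]_{\delta N}\le\eta .$$

*Proof.* Let $s=\delta N$. Take the $O_i$ independent and Haar distributed, and put $U=(H\otimes I_b)O(H\otimes I_b)$. We bound $\mathbb E[U]_s$.

Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\mathbb R^b$. For $a\in\mathbb R^m$ and $v\in\mathbb R^N$ define
$$\Phi a=b^{-1/2}\sum_ia_i\,h_i\otimes g_i,\qquad|v|_s=\max_{x\in\Sigma_s}\langle v,x\rangle .$$

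**Step 1: Gaussian comparison.** We show that
$$\mathbb E[U]_s\le4\,\mathbb E\sup_{\|a\|\le1}|\Phi a|_s. \tag{11}$$

A standard Gaussian $b\times b$ matrix has polar decomposition $\Gamma_i=O_i|\Gamma_i|$, where $O_i$ is Haar distributed and independent of $|\Gamma_i|$. By orthogonal invariance, $\mathbb E|\Gamma_i|=\mu I$ for a scalar $\mu$. We have $\mathbb E\operatorname{tr}|\Gamma_i|^2=b^2$ and $\mathbb E\operatorname{tr}|\Gamma_i|^4=b^2(2b+1)\le3b^3$. Hölder's inequality then gives $\mu\ge\sqrt{b/3}\ge\sqrt b/2$.

Write $\hat x_i\in\mathbb R^b$ for the $i$-th block of $(H\otimes I_b)x$. By Jensen's inequality,
$$\mathbb E[U]_s=\mathbb E\sup_{x,y\in\Sigma_s}\sum_i\langle O_i\hat x_i,\hat y_i\rangle\le\frac2{\sqrt b}\,\mathbb E\sup_{x,y\in\Sigma_s}\sum_i\langle\Gamma_i\hat x_i,\hat y_i\rangle .$$
Compare the last process with
$$Y_{x,y}=\sum_i\Big(\|\hat y_i\|\langle g_i,\hat x_i\rangle+\|\hat x_i\|\langle g_i',\hat y_i\rangle\Big),$$
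where the $g_i'$ are independent copies of the $g_i$. Sudakov–Fernique applies, by the following identity used in each block:
$$\begin{aligned}
&\big\|\|v\|u-\|v'\|u'\big\|^2+\big\|\|u\|v-\|u'\|v'\big\|^2-\|uv^T-u'v'^T\|_F^2\\
&\quad=\big(\|u\|\|v\|-\|u'\|\|v'\|\big)^2+2\big(\|u\|\|u'\|-\langle u,u'\rangle\big)\big(\|v\|\|v'\|-\langle v,v'\rangle\big)\ge0 .
\end{aligned}$$
The vectors $(\|\hat x_i\|)_i$ and $(\|\hat y_i\|)_i$ lie in the unit ball, and $\sum_ia_i\langle g_i,\hat x_i\rangle=\sqrt b\,\langle\Phi a,x\rangle$. Thus $\mathbb E\sup Y\le2\sqrt b\,\mathbb E\sup_{\|a\|\le1}|\Phi a|_s$. This proves (11).

**Step 2: a potential function.** For $v\in\mathbb R^N$ and $\rho\ge0$ let
$$\Psi(v,\rho)=\inf_{u\in\mathbb R^N}\Big\{\|v-u\|+s^{1/4}\Big(\|u\|_4^2+\frac{12\rho}{\sqrt N}\Big)^{1/2}\Big\}.$$
This function is $1$-Lipschitz in $v$. Since $|u|_s\le s^{1/4}\|u\|_4$, we have $|v|_s\le\Psi(v,\rho)$. Also $\Psi(0,1)\le\sqrt{12}\,\delta^{1/4}$. We claim that for fixed $v$, $a$ and $\rho$,
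$$\mathbb E\,\Psi(v+\Phi a,\rho)\le\Psi(v,\rho+\|a\|^2). \tag{12}$$

The coordinates of $\Phi a$ are centered Gaussians. Those in block $j$ have variance $b^{-1}\sum_ia_i^2H_{ji}^2$. By the triangle inequality, the vector of all $N$ variances has Euclidean norm at most
$$b^{-1/2}\sum_ia_i^2\|h_i\|_4^2\le\frac{4\|a\|^2}{\sqrt N}=:\omega .$$
Expanding fourth powers and using Cauchy–Schwarz, we get
$$\mathbb E\|u+\Phi a\|_4^4\le\|u\|_4^4+6\omega\|u\|_4^2+3\omega^2\le\big(\|u\|_4^2+3\omega\big)^2 .$$
So $\mathbb E\|u+\Phi a\|_4^2\le\|u\|_4^2+12\|a\|^2/\sqrt N$. Now use $u+\Phi a$ as a candidate in the infimum defining $\Psi(v+\Phi a,\rho)$, apply Jensen's inequality, and take the infimum over $u$. This proves (12).

**Step 3: one scale at a time.** For $0\le j\le k$ let $\mathcal N_j$ be the set of vectors in the unit ball of $\mathbb R^m$ with entries in $\{0,\pm1,\pm2^{-1},\dots,\pm2^{-j}\}$. Let $\mathcal N_{-1}=\{0\}$. A vector in $\mathcal N_j$ has at most $4^j$ nonzero entries, so
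$$|\mathcal N_j|\le\big(1+2(k+1)m\big)^{4^j}\le e^{2k4^j}.$$

Rounding the entries of a vector in the unit ball toward zero gives a point of $\mathcal N_k$ at distance at most $\frac12+2^{-k}\sqrt m\le\frac34$. Since $a\mapsto|\Phi a|_s$ is a seminorm,
$$\sup_{\|a\|\le1}|\Phi a|_s\le4\max_{a\in\mathcal N_k}|\Phi a|_s\le4\max_{a\in\mathcal N_k}Z(a),\qquad Z(a):=\Psi(\Phi a,1-\|a\|^2). \tag{13}$$

For $a\in\mathcal N_j$, obtain $a^-\in\mathcal N_{j-1}$ by replacing the entries $\pm2^{-j}$ with zero. Condition on the $g_i$ with $i\in\operatorname{supp}a^-$. The supports of $a^-$ and $a-a^-$ are disjoint, so by (12) the conditional mean of $Z(a)$ is at most $Z(a^-)$. Since $\|H\|\le1$, the variable $Z(a)$ is a $2^{-j}b^{-1/2}$-Lipschitz function of the remaining $g_i$. Therefore, for $\lambda>0$,
$$\mathbb Ee^{\lambda(Z(a)-Z(a^-))}\le e^{\lambda^24^{-j}/(2b)} .$$
Bounding the maximum of these exponentials by their sum gives
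$$\mathbb E\max_{a\in\mathcal N_j}\big(Z(a)-Z(a^-)\big)\le\inf_{\lambda>0}\Big(\frac{2k4^j}\lambda+\frac{\lambda4^{-j}}{2b}\Big)=2\sqrt{k/b}=2k^{-3/2}.$$
Sum over $j=0,\dots,k$ and use (11) and (13). We obtain
$$\mathbb E[U]_s\le16\Big(\sqrt{12}\,\delta^{1/4}+2(k+1)k^{-3/2}\Big).$$
This is at most $\eta$ when $\delta$ is small and $k$ is large. ∎

## 5. The lower bound

Fix $\eta=\theta/20$ and $\Lambda=1/\eta$. Let $\delta$ be given by Lemma 5. All implied constants in this section are absolute.

### 5.1. A substitute for the Hadamard matrix

On $\mathbb R^m=(\mathbb R^2)^{\otimes k}$ define
$$X=\sum_{j=1}^kI_2^{\otimes(j-1)}\otimes\Pi\otimes I_2^{\otimes(k-j)},\qquad\Pi=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
Every row of $X$ has $\ell_1$ norm $k$. The Walsh basis diagonalizes $X$, and the eigenvalue $j\in\{0,\dots,k\}$ has multiplicity $\binom kj$. The Walsh vectors have entries $\pm m^{-1/2}$. Hence, for every function $\psi$ and every index $i$,
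$$\psi(X)_{ii}=\mathbb E\psi(\xi),\qquad\xi\sim\operatorname{Bin}(k,1/2). \tag{14}$$

With $\operatorname{sinc}t=(\sin t)/t$, put
$$f(x)=\sqrt2\cos\Big(\frac{\pi x}2-\frac\pi4\Big)\operatorname{sinc}\Big(\frac{\eta(x-k/2)}{\sqrt k}\Big),\qquad H=f(X).$$
At integers, $\sqrt2\cos(\pi x/2-\pi/4)=\pm1$. So $H$ is a real symmetric contraction. Since $\operatorname{sinc}^2t\ge1-t^2/3$ and $\operatorname{Var}\xi=k/4$, (14) gives
$$\|H\|_F^2\ge(1-\eta^2/12)\,m. \tag{15}$$

Next we check the column condition of Lemma 5. If $u$ is uniform on $[-\eta/\sqrt k,\eta/\sqrt k]$, then, with the real part taken entrywise,
$$H=\sqrt2\,\operatorname{Re}\,\mathbb E\Big[e^{-\mathrm i\pi/4-\mathrm iuk/2}\,e^{\mathrm i(\pi/2+u)X}\Big].$$
We have $e^{\mathrm itX}=(e^{\mathrm it\Pi})^{\otimes k}$, and each column of $e^{\mathrm it\Pi}$ has entries of moduli $|\cos(t/2)|$ and $|\sin(t/2)|$. So for $t=\pi/2+u$, every column $v$ of $e^{\mathrm itX}$ satisfies
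$$\|v\|_4^4=\Big(\cos^4\frac t2+\sin^4\frac t2\Big)^k=\frac{(1+\sin^2u)^k}m\le\frac em .$$
By the triangle inequality, $\|h_i\|_4^2\le2\sqrt{e/m}\le4/\sqrt m$.

Fix $O$ as in Lemma 5, and put $U=(H\otimes I_b)O(H\otimes I_b)$. For $N\times N$ contractions $Y$ and $Z$,
$$N-\|YZ\|_F^2=\operatorname{tr}(I-Z^TZ)+\operatorname{tr}\big(Z^T(I-Y^TY)Z\big)\le(N-\|Z\|_F^2)+(N-\|Y\|_F^2).$$
Together with (15) and Lemma 5, this shows that
$$\|U\|\le1,\qquad\|U\|_F^2\ge(1-\eta^2/6)N,\qquad[U]_{\delta N}\le\eta. \tag{16}$$

### 5.2. Approximation by $O(\sqrt k)$ resolvents

Let $\Omega=\{j\in\mathbb Z:|j-k/2|\le\eta^{-2}\sqrt k\}$. At integers outside $\Omega$ we have $|f|\le\eta$. Define
$$g(x)=\frac1{1+2\eta}\sum_{j\in\Omega}\frac{f(j)}{1-\Lambda^2(x-j)^2}.$$
For every integer $x$,
$$|(1+2\eta)g(x)-f(x)|\le\eta+\sum_{d\in\mathbb Z\setminus\{0\}}\frac1{\Lambda^2d^2-1}\le2\eta .$$
Hence $|g|\le1$ and $|g-f|\le4\eta$ on the integers. Put
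$$G=g(X)\otimes I_b,\qquad V=GOG .$$
Then $G$ and $V$ are contractions, and $\|V-U\|\le8\eta$. By (16),
$$[V]_{\delta N}\le9\eta,\qquad\|V\|_F^2\ge(1-\eta^2/6-16\eta)N .$$
So $V$ satisfies (4).

For $\alpha=(j,\varepsilon)\in\Omega\times\{\pm1\}$ define
$$D_\alpha=\big(I+\varepsilon\Lambda(X-jI)\big)\otimes I_b,\qquad c_\alpha=\frac{f(j)}{2(1+2\eta)} .$$
Each $D_\alpha$ is symmetric and invertible, and $|c_\alpha|\le1/2$. Partial fractions give
$$G=\sum_\alpha c_\alpha D_\alpha^{-1}.$$
We have $\sum_{d\in\mathbb Z}(1+\Lambda d)^{-2}\le2$ and $\max_j\mathbb P(\xi=j)\le k^{-1/2}$. Using the spectral theorem and (14), we deduce
$$\sum_\alpha c_\alpha^2D_\alpha^{-2}\preceq I,\qquad(D_\alpha^{-2})_{ii}\le2k^{-1/2}. \tag{17}$$

### 5.3. The quadratic form

For $y,y'\in\mathbb R^N$ and a family $w=(w_\alpha)$ of vectors in $\mathbb R^N$, define
$$\Delta_\alpha=k^{-1/4}D_\alpha w_\alpha-y,\qquad\Delta=y'-k^{-1/4}\sum_\alpha c_\alpha w_\alpha,$$
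$$q(y,w,y')=\|\Delta\|^2+\sum_\alpha\|\Delta_\alpha\|^2 .$$
Then $y'-Gy=\Delta+\sum_\alpha c_\alpha D_\alpha^{-1}\Delta_\alpha$. By the first part of (17),
$$\|y'-Gy\|\le\|\Delta\|+\Big(\sum_\alpha\|\Delta_\alpha\|^2\Big)^{1/2}\le\sqrt{2q(y,w,y')}. \tag{18}$$

Take as variables four vectors $y_0,y_1,y_2,y_3\in\mathbb R^N$ and two families $w,w'$. The number of scalar variables is
$$n_k=(4+4|\Omega|)N\asymp\sqrt k\,N=k^{9/2}2^k .$$
Let $\pi_{\rm in}$ select $y_0$, and let $\pi_{\rm out}$ select $y_3$. Let $E$ be the symmetric matrix of the quadratic form
$$5\Big(q(y_0,w,y_1)+\|y_2-Oy_1\|^2+q(y_2,w',y_3)\Big). \tag{19}$$
We verify the hypotheses of Proposition 4.

**Condition (a).** Since $G$ and $O$ are contractions,
$$\|y_3-Vy_0\|\le\|y_1-Gy_0\|+\|y_2-Oy_1\|+\|y_3-Gy_2\| .$$
Now (a) follows from (18) and Cauchy–Schwarz.

**Condition (b).** For $z\in\mathbb R^N$ let $Fz$ have the components
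$$y_0=z,\qquad y_1=Gz,\qquad y_2=OGz,\qquad y_3=Vz,$$
$$w_\alpha=k^{1/4}D_\alpha^{-1}z,\qquad w'_\alpha=k^{1/4}D_\alpha^{-1}OGz .$$
The form (19) vanishes at $Fz$. Since $E\succeq0$, this gives $EF=0$. Clearly $\pi_{\rm in}F=I$.

**Condition (c).** Rows of a contraction have norm at most $1$. By the second part of (17), rows of $k^{1/4}D_\alpha^{-1}$ have norm at most $\sqrt2$. Multiplying on the right by the contraction $OG$ does not increase row norms.

**The size of $E$.** The square of a linear form with coefficient vector $v$ has matrix $vv^T$, and $\|vv^T\|_1=\|v\|_1^2$.

- The rows of $D_\alpha$ have $\ell_1$ norm $O(k)$. So the coordinates of all the $\Delta_\alpha$ are $O(\sqrt k\,N)$ linear forms, each with coefficient $\ell_1$ norm $O(k^{3/4})$. They contribute $O(k^2N)$.
- The $N$ coordinates of $\Delta$ have coefficient $\ell_1$ norm $O(k^{1/4})$. They contribute $O(\sqrt k\,N)$.
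- We have $\|y_2-Oy_1\|^2=\|y_1\|^2+\|y_2\|^2-2\langle y_2,Oy_1\rangle$. Each row of $O$ has $\ell_1$ norm at most $\sqrt b=k^2$, so this term contributes $O(k^2N)$.

Hence $\|E\|_1=O(k^2N)$.

### 5.4. Proof of the lower bound in Theorem 1

For large $k$ we have $2N\le n_k\le N^2$ and $\log(en_k/N)=O(\log k)$. Proposition 4 gives a real positive semidefinite matrix $A$ of order $n_k$ with
$$\frac{\gamma_+(A)}{\|A\|_1}\ge c'\,\frac{N^2/\log k}{k^2N}\ge c''\,\frac{n_k}{k^{5/2}\log k}.$$
Given a large $n$, take the largest $k$ with $n_k\le n$. Then $n_k\asymp n$ and $k\asymp\log n$. Padding $A$ with zeros changes neither $\gamma_+(A)$ nor $\|A\|_1$. This proves the lower bound for large $n$. The identity matrix has ratio $1$, so the finitely many remaining $n\ge3$ are covered by decreasing $c$. ∎

## 6. Proof of Theorem 2

**Failure for $\beta<1$.** By Theorem 1, for each $l\ge2$ there is a positive semidefinite $A^{(l)}$ of order $2^l$ with
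$$\|A^{(l)}\|_1=2^{-\beta l}l^{-2},\qquad\gamma_+(A^{(l)})\ge c'\,2^{(1-\beta)l}l^{-5}.$$
Place $A^{(l)}$ on the indices $2^l\le i<2^{l+1}$, and let $A$ be the resulting block diagonal matrix. Then $A\succeq0$ and $\sum_{i,j}(i+j)^\beta|A_{ij}|<\infty$.

Suppose $A=\sum_kx_kx_k^*$. Restricting the $x_k$ to block $l$ gives a countable decomposition of $A^{(l)}$. Its tails are positive semidefinite with trace tending to zero. Applying (1) to the tails gives $\gamma_+(A^{(l)})\le\sum_k\|x_k\|_1^2$. Letting $l\to\infty$ shows that the sum is infinite.

**Existence for $\beta\ge1$.** Discard the zero rows and columns of $A$, keeping the labels of the other indices, and apply Lemma 3. By hypothesis,
$$S:=\sum_aa\,d_a<\infty .$$
Letting $J\to\infty$ in (3) gives $A=\sum_{j,i}x_{j,i}x_{j,i}^*$ entrywise. Fix $j$, put $M=36^{2^j}$, and split each $x_{j,i}$ at the coordinate $M$.

For the first $M$ coordinates, Cauchy–Schwarz and $(B_j^2)_{aa}\le1$ give
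$$\sum_i\Big(\sum_{a\le M}|x_{j,i}(a)|\Big)^2\le\Big(\sum_{a\le M}\frac1a\Big)4^{-j}\sum_aa\,d_a(B_j^2)_{aa}\le4^{-j}(1+\log M)S .$$

For the remaining coordinates, use (2) twice, the second time together with $B_j=B_j^*$:
$$\begin{aligned}
\sum_i\Big(\sum_{a>M}|x_{j,i}(a)|\Big)^2&\le4^{-j}L_j\sum_{a>M}\sqrt{d_a}\sum_i\sqrt{d_i}\,|(B_j)_{ai}|\\
&\le4^{-j}L_j^2\sum_{a>M}d_a\le4^{-j}\frac{L_j^2}M\,S\le4^{-j}S .
\end{aligned}$$

Therefore
$$\sum_{j,i}\|x_{j,i}\|_1^2\le2S\sum_{j\ge0}4^{-j}\big(2+2^j\log36\big)<\infty .$$
In particular, the decomposition converges absolutely in the entrywise $\ell_1$ norm. ∎

## References

1. N. Ailon and B. Chazelle, *The fast Johnson–Lindenstrauss transform and approximate nearest neighbors*, SIAM J. Comput. 39 (2009), 302–322.
2. N. Ailon and H. Rauhut, *Fast and RIP-optimal transforms*, arXiv:1301.0878.
3. J. Alman and R. Williams, *Probabilistic rank and matrix rigidity*, Proceedings of STOC 2017.
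4. R. Balan and F. Jiang, *Factorization of positive-semidefinite operators with absolutely summable entries*, arXiv:2409.20372.
5. R. Balan, K. A. Okoudjou, M. Rawson, Y. Wang and R. Zhang, *Optimal $\ell^1$ rank one matrix decompositions*, arXiv:2002.00879.
6. A. S. Bandeira, D. G. Mixon and S. Steinerberger, *A lower bound for the Balan–Jiang matrix problem*, arXiv:2405.06154.
7. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
8. A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi, *Classical and Quantum Computation*, American Mathematical Society, 2002.
9. M. B. Marcus and G. Pisier, *Random Fourier Series with Applications to Harmonic Analysis*, Princeton University Press, 1981.
10. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
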